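\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\D}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}[1]{\mathbf 1_{\{#1\}}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{Markov-modulated fluid in a long series of finite buffers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fluid passes through $n$ buffers of size $B$ in series. The buffers are drained by independent, identically distributed Markov-modulated servers, and overflow is lost. We show that the throughput is governed by the ratio $b=B/\log n$, for every modulating chain. It equals $b^{2+o(1)}$ as $b\to0$, so with fixed buffers it decays like $(\log n)^{-2+o(1)}$. As $b\to\infty$ with $B=n^{o(1)}$, a fully loaded line falls short of the mean service rate by $(1+o(1))\sigma^2/b$, where $\sigma^2$ is the asymptotic variance of a server.
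\end{abstract}

\noindent AMS 2020 Subject classification: Primary 60K25; Secondary 60K35, 60K37.

\section{Introduction}
This paper is about two-sided reflection iterated many times. Let $J_1,J_2,\ldots$ be independent copies of a stationary irreducible Markov chain with finitely many states. Server $j$ can process the amount $S_j(t)=\int_0^t\mu(J_j(s))\D s$ by time $t$, where $\min\mu=0<\max\mu$. We call a server \emph{off} when its rate is $0$, and \emph{on} otherwise. The source $D_0(t)=\int_0^t\nu(J_0(s))\D s$ is driven by another independent stationary irreducible finite chain, with $\nu\geq0$ and mean rate $\lambda>0$. The content $W_j\in[0,B]$ and the output $D_j$ of buffer $j$ are given by
\begin{equation}\label{eq:model}
W_j(t)=W_j(0)+D_{j-1}(t)-S_j(t)+L_j(t)-U_j(t),\qquad D_j=S_j-L_j,
\end{equation}
where the unused capacity $L_j$ and the overflow $U_j$ are the local times at $0$ and at $B$. Our object is the \emph{throughput}
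$\rho_n=\rho_n(B)=\lim_{t\to\infty}D_n(t)/t$.

A single buffer is well understood. Its stationary law and its local times are described by matrix formulas, even in the presence of Brownian noise, see Rogers~\cite{rogers} and Ivanovs~\cite{ivanovs}. For inputs with jumps see~\cite{AP,MRS}. These methods do not iterate, because the output of a buffer depends on its content and is no longer modulated by a finite chain. Yet fluid models were designed for communication and production systems, where work crosses many stations, and a basic design question is how the buffers must grow with the length of the route.

The closest earlier work concerns discrete customers. Mom\v{c}ilovi\'c and Squillante~\cite{MS} found the maximal throughput of a line of exponential servers without waiting room, and a critical light-load regime for general service times. Bounds and approximations for lines of memoryless links with finite buffers appear in~\cite{VTF}. For memoryless servers Burke's theorem supplies an explicit flow that is preserved along a line of infinite buffers. No such flow is known for our servers, and the general results of~\cite{BBM,MP} on long lines of infinite buffers concern means and fixed points, not the rare events that cause overflow.

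We determine the throughput in both extreme regimes. Put
\[
\kappa=\e S_1(1),\qquad \sigma^2=\lim_{t\to\infty}{\rm Var}\,S_1(t)/t>0,\qquad b=B/\log n .
\]
Theorems~\ref{thm:large} and~\ref{thm:small} show that, for $B\geq1$ and $n\to\infty$,
\begin{align*}
\rho_n(B)&=\kappa-(1+o(1))\,\frac{\sigma^2\log n}{B}&&\text{if }b\to\infty,\ B=n^{o(1)},\ \lambda\geq\kappa,\\
\rho_n(B)&=\Big(\frac{B}{\log n}\Big)^{2+o(1)}&&\text{if }b\to0 .
\end{align*}
Buffers of order $\log n$ are necessary and sufficient to keep the throughput away from zero. The exponent $2$ depends neither on the modulating chain nor on the source. We do not remove the $o(1)$ from this exponent, and we do not treat servers with a Brownian component.

The main difficulty is to show that bursts do not build up along the line. We use the classical representation of queues in series by directed percolation, see~\cite{GW,BBM}, and a multiscale argument in the spirit of Oleinik's one-sided estimate for conservation laws. This requires smoothness of mean passage times. Differentiability of lattice limit shapes was recently obtained in~\cite{openai,JRS}. We need a quantitative statement for finitely many servers, which we prove using the shear idea of Bakhtin and Dow~\cite{BD}. The comparison with Brownian percolation near full load follows the approach of~\cite{GW,martin}. At low load the problem is governed by coalescing random walks. The scaling found there is known for the solvable Bernoulli-exponential model~\cite{BR}, see also~\cite{VV}.

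Section~\ref{sec:prelim} collects basic facts, and Section~\ref{sec:lossless} controls bursts in a line of infinite buffers. Large buffers are treated in Section~\ref{sec:large} and small buffers in Section~\ref{sec:small}.

\section{Preliminaries}\label{sec:prelim}
Increments are written as $A(s,t)=A(t)-A(s)$. We choose the unit of time so that $\mu,\nu\leq1$. Then all flows are non-decreasing and $1$-Lipschitz. The constants $c,C>0$ may change from line to line, and unless stated otherwise they depend only on the laws of the source and of a server.

\subsection{Two-sided reflection in series}\label{sec:refl}
A buffer of size $B\in(0,\infty]$ with input $A$ and service $S$ satisfies, for almost all times,
\[
D'=S'\1{W>0}+(A'\wedge S')\1{W=0},\qquad U'=(A'-S')^+\1{W=B}.
\]
Suppose that $W(0)$, $A'$ and $B$ are increased. The new content $W^*$ dominates $W$: while $W>W^*$ the old buffer is not empty and the new one is not full, so $W-W^*$ cannot grow. Hence $D'$ increases, and so does $U'$ if $B$ is unchanged. These comparisons propagate along the line.

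Starting from empty buffers at a time tending to $-\infty$, we obtain a stationary ergodic version of~(\ref{eq:model}) as a monotone limit. We always use this version. Initial contents change $D_n$ by at most $nB$, so
\begin{equation}\label{eq:loss}
\rho_j=\e D_j(0,1),\qquad \rho_{j-1}-\rho_j=\e U_j(0,1).
\end{equation}
Moreover, $\rho_j(B)$ is non-decreasing in $B$, and $D_j$ is independent of the later servers.

\subsection{Paths and the lossless line}
Take $M$ consecutive servers, call them \emph{rows} and number them $1,\ldots,M$. A \emph{path} from $s$ to $t$ is a sequence $s=t_0\leq\dots\leq t_M=t$. It \emph{stays} in row $i$ during $[t_{i-1},t_i]$, and its \emph{cost} is $\sum_iS_i(t_{i-1},t_i)$. The least cost $G_M(s,t)$ is $1$-Lipschitz in each argument. We put $g_M(u)=\e G_M(0,u)$ for $u\geq0$, and $g_M(u)=0$ for $u<0$. Passing to running maxima shows that for any reals $s_0,\ldots,s_M$
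\begin{equation}\label{eq:relax}
G_M(s_0,t)\leq\sum_iS_i(s_{i-1},s_i)^+,\qquad s_0\leq t\leq\max_is_i .
\end{equation}

Let $0<r\leq\lambda$ and $\eps=\kappa-r>0$. The \emph{lossless line at rate $r$} has infinite buffers and the source $\bar D_0=(r/\lambda)D_0$. Its stationary version satisfies
\begin{equation}\label{eq:var}
\bar D_{j+M}(t)=\min_{s\leq t}\{\bar D_j(s)+G_M(s,t)\},\qquad \bar W_j=\bar D_{j-1}-\bar D_j,
\end{equation}
where the rows are the servers $j+1,\ldots,j+M$. For $j\geq1$ we have $\bar D_j(s,t)\leq S_j(s,t)$. If the source $\bar D_0$ feeds the finite buffers, then $W_j\leq\bar W_j$, and overflow occurs at rate at most $\1{W_j=B}$. Therefore
\begin{equation}\label{eq:union}
\rho_n\geq r-\sum_{j=1}^n\p(\bar W_j(0)\geq B).
\end{equation}

\subsection{Basic estimates}
\begin{lem}\label{lem:conc}
For all $M$ and $u,t>0$ we have $\p(|G_M(0,u)-g_M(u)|>t)\leq2e^{-ct^2/u}$. The same bound holds for $\bar D_0(0,u)-ru$.
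\end{lem}
\begin{proof}
We use the following consequence of Samson's transport inequalities~\cite[Thm.~1]{samson}. Let $Y_1,\ldots,Y_k$ be a Markov chain such that the laws of $Y_{i+l}$ given any two values of $Y_i$ are within total variation distance $Ce^{-cl}$. If $f(y')-f(y)\leq\sum_ia_i(y)\1{y_i\neq y_i'}$ with $a_i\geq0$ and $\sum_ia_i(y)^2\leq u$, then $|\e_{\mathbb Q}f-\e f|\leq C\sqrt{u\,{\rm Ent}(\mathbb Q|\p)}$ for every law $\mathbb Q$. Taking for $\mathbb Q$ the law conditioned on a deviation gives the stated tail for $f$.

Let the $Y_i$ be the restrictions of the modulating chains to unit intervals, listed row after row. Let $a_i\leq1$ be the time that an optimal path spends in the corresponding interval and row. The source is handled like a single row.
\end{proof}

Cut a time interval into $k$ equal pieces, and call a piece of a row a \emph{cell}. A path runs through at most $M+k$ cells, and there are at most $2^{M+k}$ such sequences of cells. Suppose that the cells carry variables $Y\geq0$, independent between rows, with $\e[e^Y\mid\text{earlier cells of the row}]\leq C$. Then
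\begin{equation}\label{eq:cells}
\e\exp\Big(\max_{\rm paths}\sum Y\Big)\leq(2C)^{M+k}.
\end{equation}
Recall also that, by the Poisson equation, $\kappa t-S_i(t)$ is within a constant of a martingale with bounded increments over unit intervals.

\begin{lem}\label{lem:BM}
For $M,V\geq1$ the rows can be coupled with independent standard Brownian motions $\beta_i$ so that the maximum $\Xi$, over all paths within a given interval of length $VM$, of
\[
\Big|\sum_i\big(\kappa(t_i-t_{i-1})-S_i(t_{i-1},t_i)-\sigma\beta_i(t_{i-1},t_i)\big)\Big|
\]
satisfies $\e\exp(\Xi/V^{0.45})\leq C^M$.
\end{lem}
\begin{proof}
Consider a cell of length $V$ with any initial phase. Apply Skorokhod's embedding in $\sigma\beta_i$ to the above martingale at integer times. The embedding intervals have uniformly bounded conditional exponential moments, and their conditional means are functions of the phase with stationary average $1$. So, except with probability $Ce^{-cV^{0.2}}$, the two clocks differ by at most $V^{0.6}$ and the oscillation $Y$ of $\kappa t-S_i(t)-\sigma\beta_i(t)$ on the cell is at most $CV^{0.4}$. Bounding the two processes separately gives $\e e^{2Y/V^{0.45}}\leq Ce^{CV^{0.1}}$. Hence $\e e^{Y/V^{0.45}}\leq C$ by Cauchy--Schwarz. Do this successively in the cells of each row and use~(\ref{eq:cells}).
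\end{proof}

Let $\Gamma_M(u)$ be the maximum of $\sum_i\beta_i(t_{i-1},t_i)$ over paths from $-u$ to $0$. Then $\e\Gamma_M(u)=\sqrt u\,\e\Gamma_M(1)$, and $\e\Gamma_M(1)\sim2\sqrt M$, see~\cite{bary}.

\begin{lem}\label{lem:loc}
There is $C_0$ with the following property. Let $H>0$, $p=\p(\bar D_j(0,H)>(\kappa-\eps/2)H)$ and $R\geq\max(2H,C_0M/\eps^2)$. Except with probability $C\eps^{-2}(p+e^{-c\eps^2H})$, all minimizers in~(\ref{eq:var}) for $t=0$ lie in $[-R,0]$.
\end{lem}
\begin{proof}
It suffices to show that $\bar D_j(-u,0)\leq(\kappa-\eps/8)u<G_M(-u,0)$ for all $u\geq R$.

Cut $(-\infty,0]$ into windows of length $H$. By the maximal ergodic inequality, except with probability $8p/\eps$, for every $l$ at most $\eps l/8$ of the first $l$ windows carry more than $(\kappa-\eps/2)H$. Take $l=\lfloor u/H\rfloor$, so that $lH\geq2u/3$. These windows then carry at most $\kappa lH-\eps u/4$. By Lemma~\ref{lem:conc}, the increment of $S_j$ (of $\bar D_0$ if $j=0$) over $[-v,0]$ is within $\eps v/16$ of its mean for all $v\geq H$, except with probability $C\eps^{-2}e^{-c\eps^2H}$. So $[-u,-lH]$ carries at most $\kappa(u-lH)+\eps u/8$. This gives the first inequality.

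For $\theta\leq1$, apply~(\ref{eq:cells}) to $\theta$ times the oscillation of $\kappa t-S_i(t)$ on cells of length $\theta^{-2}$. We get $\e e^{\theta(\kappa u-G_M(-u,0))}\leq C^{M+\theta^2u}$. Choose $\theta=c\eps$ with $c$ small, then $C_0$ large, and sum Chernoff's bound over integer $u$.
\end{proof}

\section{Bursts in the lossless line}\label{sec:lossless}
\subsection{The main result}
The next bounds are uniform in both the position $j$ and the rate $r$.
\begin{thm}\label{thm:burst}
There are $\alpha,c_1,C_1>0$ such that the following holds for all $j$ and $r$.
\begin{itemize}
\item[(a)] If $h\geq2$, $x\geq C_1\log h$ and $z:=x/(\eps^2h)\leq c_1$, then
\[\p\big(\bar D_j(0,h)>(r+C_1\eps z^\alpha)h\big)\leq e^{-x}.\]
\item[(b)] If $x\geq C_1\log(2/\eps)$, then $\p(\bar W_j(0)\geq C_1x/\eps)\leq e^{-x}$.
\end{itemize}
\end{thm}

\subsection{Regularity of the mean cost}
\begin{lem}\label{lem:shear}
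For $M\geq1$, $h\geq1$ and $u\geq0$,
\[g_M(u+h)+g_M(u-h)-2g_M(u)\leq Ch(h/M)^{1/3}(1+u/M)^{1/2}.\]
\end{lem}
The idea is to shift the rows against each other, which preserves their law. An optimal path changes rows at jumps of the modulating chains. If it follows these jumps, its cost is linear in the shift, except where two jumps nearly coincide.

\begin{proof}
Put $\delta=h/M$. The left side is at most $h$, so we may take $\delta$ small, and by continuity we may take $u>0$. The probability that none of $\ell$ given rows is off throughout a given unit interval is at most $e^{-c\ell}$. Fix an integer $\ell\asymp\log(1/\delta)$ with $e^{-c\ell}\leq\delta$. The rows $S_i^\pm(t)=S_i(t\mp i\delta)$ have the same joint law of increments as the $S_i$.

\emph{The optimal path.} Among optimal paths from $0$ to $u$ choose one that maximizes $\sum t_i$. Let $i_1<\dots<i_k$ be the rows with positive stay, let $[s_{a-1},s_a]$ be the stay in row $i_a$, and put $i_0=0$, $i_{k+1}=i_k$. Let $0\leq a<k$ and $i_a\vee1\leq i<i_{a+1}$. Handing a short interval after $s_a$ from row $i_{a+1}$ to row $i$ increases $\sum t_i$, so it strictly increases the cost. Thus
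\begin{equation}\label{eq:on}
\mu(J_i(s_a))>\mu(J_{i_{a+1}}(s_a))\geq0 .
\end{equation}
For $a\geq1$, moving $s_a$ to the left gives $\mu(J_{i_a}(s_a-))\leq\mu(J_{i_{a+1}}(s_a-))$. Hence some row $j_a\in\{i_a,i_{a+1}\}$ jumps at $s_a$. Put $j_0=0$ and $j_k=i_k$.

\emph{The shifted paths.} In the rows $S^\pm$ use the times $s_a\pm\delta j_a$. Row $i_a$ contributes
\[
v_a^\pm=S_{i_a}\big(s_{a-1}\pm\delta(j_{a-1}-i_a),\,s_a\pm\delta(j_a-i_a)\big)^+
\]
to~(\ref{eq:relax}). Since $u-\delta i_k\geq u-h$, we get $g_M(u-h)\leq\e\sum v_a^-$.

In $S^+$ it remains to go from $u+\delta i_k$ to $u+h$ through the rows after $i_k$. Let the rows in $(l\ell,(l+1)\ell]$ cover the interval $[u+\delta l\ell,u+\delta(l+1)\ell]$. This is free if one of them is off throughout. At most two of these groups are incomplete, so $g_M(u+h)\leq\e\sum v_a^++2\delta\ell+h\delta$. We must therefore bound the sum of
\[
\iota_a=v_a^++v_a^--2S_{i_a}(s_{a-1},s_a)\leq2\delta(i_{a+1}-i_{a-1}).
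\]

\emph{Bad sites.} Extend the rows to all integer indices. Call $(i,l)\in\mathbb Z^2$ \emph{bad} in either of two cases:
\begin{itemize}
\item two different rows in $[i-5\ell,i+5\ell]$ jump at times at most $4\delta\ell$ apart, one of which lies in $[l,l+1]$;
\item none of the rows $i+1,\ldots,i+\ell$ is off throughout $[l,l+1]$.
\end{itemize}
A site is bad with probability $p\leq C\ell^3\delta$. Let $Z$ count the $i\in[0,M]$ for which $(i,\lfloor t_i\rfloor)$ is bad.

By~(\ref{eq:on}), a gap $i_{a+1}-i_a>2\ell$ contributes at least half its length to $Z$. So the $\iota_a$ with $i_{a+1}-i_{a-1}>4\ell$ add up to at most $C\delta Z$. For any other $a$ with $1<a<k$ we have $\iota_a=0$, unless one of the following happens:
\begin{itemize}
\item $j_{a'}\neq i_a$ and row $i_a$ jumps within $4\delta\ell$ of $s_{a'}$, for $a'=a-1$ or $a'=a$;
\item $s_a-s_{a-1}<\delta(j_a-j_{a-1})$.
\end{itemize}
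In both cases $i_a-1$ or $i_a$ is counted in $Z$. Hence $\sum\iota_a\leq C\delta\ell(Z+1)$.

Sites with distinct values of $i$ in one residue class modulo $10\ell+1$ are independent. The probability that some path has $m$ bad sites in such a class is thus at most
\[
\binom{M+1}m\binom{\lfloor u\rfloor+m}mp^m\leq\big(CpM(M+u)/m^2\big)^m .
\]
Therefore $\e Z\leq C\ell(1+\sqrt{pM(M+u)})$. As $M\sqrt\delta\geq1$, the total error is at most $Ch\ell^{7/2}\delta^{1/2}(1+u/M)^{1/2}$, which proves the lemma.
\end{proof}

Near full load we combine this with the Brownian approximation.
\begin{lem}\label{lem:slope}
Let $\eps^2h\geq1$, and let $0<\eta\leq c$ satisfy $\eta\leq\eps^{16}$ or $\eta\geq\eps^{1/20}$. Put $M=\lceil\eps^2h/\eta\rceil$, $R=2C_0M/\eps^2$ and $g=g_M$. Let $0\leq u\leq R$ and $a\geq r$. If $u<h$ or $g(u)-g(u-h)\leq ah$, then
\[g(u+h)-g(u)\leq(a+C\eps\eta^{1/6})h .\]
\end{lem}
\begin{proof}
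If $\eta\leq\eps^{16}$, the bound of Lemma~\ref{lem:shear} is at most $Ch\eta^{1/3}\eps^{-5/3}\leq C\eps\eta^{1/6}h$. This gives the claim. When $u<h$ we also use the lemma at $0$ to bound $g(u)\leq g(h)$.

Let $\eta\geq\eps^{1/20}$ and $f(u)=\sigma\sqrt u\,\e\Gamma_M(1)$. By Lemma~\ref{lem:BM}, $g(u)$ differs from $\kappa u-f(u)$ on $[0,R+h]$ by at most $CM\eps^{-0.9}\leq C\eps\eta h$. If $u\leq h/\sqrt\eta$, then $f(u,u+h)\geq c\eps h\eta^{-1/4}\geq\eps h$, which suffices. Otherwise
\[
f(u,u+h)\geq(1-\sqrt\eta)f(u-h,u)\geq(1-\sqrt\eta)(\kappa-a-C\eps\eta)^+h,
\]
and the claim follows from $\kappa-a\leq\eps$.
\end{proof}

\subsection{Proof}
\begin{proof}[Proof of Theorem~\ref{thm:burst}]
Let $x\geq1$, $z=x/(\eps^2h)\leq c$ and $a\in[r,\kappa-\eps/2]$. Put $\eta=z^{1/2}$ if this is at most $\eps^{16}$, and $\eta=z^{1/640}$ otherwise. Then Lemma~\ref{lem:slope} applies, and we take $M,R,g$ from it. Let $\alpha=1/3840$. We claim that
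\begin{equation}\label{eq:step}
\p\big(\bar D_j(0,h)>(a+C\eps z^\alpha)h\big)\leq h^C\Big(e^{-x}+\1{j>2M}\,\p\big(\bar D_{j-2M}(0,2h)>2ah\big)\Big).
\end{equation}
Let $\omega=C\sqrt{Rx}$ with $C$ large, and note that $\omega\leq C'\eps hz^{1/4}$.

Suppose that $j>2M$. Put $A=\bar D_{j-2M}$ and split the next $2M$ rows into two blocks of $M$. By Lemmas~\ref{lem:conc} and~\ref{lem:loc} and a union bound over integer times, the following statements fail with probability at most the right side of~(\ref{eq:step}):
\begin{itemize}
\item an optimal path for $\bar D_j(0)$ in~(\ref{eq:var}) starts at some $s\in[-R,0]$;
\item $A(t,t+2h)\leq2ah+1$ for all $t\in[-R,0]$;
\item in both blocks $|G_M(t,t')-g(t'-t)|\leq\omega$ for $-R\leq t\leq t'\leq h$.
\end{itemize}
Let $u_1,u_2$ be the times that this path spends in the two blocks. If both are at least $h$, compare it with the best path that starts at $s+2h$ and spends $u_1-h$ and $u_2-h$ in the blocks. This gives
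\[\sum_{i=1,2}\big(g(u_i)-g(u_i-h)\big)\leq2ah+1+4\omega .\]
So in every case some $i$ satisfies $u_i<h$ or $g(u_i)-g(u_i-h)\leq ah+3\omega$. Now start at $s$ and spend $h$ more in block $i$. We obtain $\bar D_j(0,h)\leq g(u_i+h)-g(u_i)+4\omega$, and Lemma~\ref{lem:slope} yields~(\ref{eq:step}).

If $j\leq2M$, treat the first $j$ rows as one block and move the start from $s$ to $s+h$. The same two lemmas give $\bar D_j(0,h)\leq\bar D_0(s,s+h)+2\omega\leq rh+3\omega$, except with probability $h^Ce^{-x}$.

We iterate~(\ref{eq:step}) along $h_i=2^ih$, $x_i=2^{i/2}x$, $z_i=2^{-i/2}z$, with the rates $r+K\eps z_i^\alpha$ and $K=C/(1-2^{-\alpha/2})$. The iteration ends because $j$ decreases. The resulting probability is at most $\sum_i(h_0\cdots h_i)^Ce^{-x_i}$, which is at most $e^{-x/2}$ when $x\geq C_1\log h$. Replacing $x$ by $2x$ proves (a).

For (b), use (a) with $2x$ in place of $x$ and $h=Kx/\eps^2$, for a large constant $K$. Apply Lemma~\ref{lem:loc} with $M=1$, $H=h$, $R=2h$. Then apply Lemma~\ref{lem:conc} to $S_j$ and to $S_{j-1}$, or to the source if $j=1$. Except with probability $h^Ce^{-2x}$,
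\[\bar W_j(0)=\max_{0\leq u\leq2h}\{\bar D_{j-1}(-u,0)-S_j(-u,0)\}\leq C\sqrt{hx}.\]
Enlarging $C_1$ completes the proof.
\end{proof}

\section{Large buffers}\label{sec:large}
\subsection{The main result}
\begin{thm}\label{thm:large}
If $\lambda<\kappa$, there is $b_0$ such that $\rho_n(B)\geq\lambda-1/n$ for all $n\geq2$ and $B\geq b_0\log n$. If $\lambda\geq\kappa$, and $n\to\infty$ with $B/\log n\to\infty$ and $B=n^{o(1)}$, then
\[\kappa-\rho_n(B)\sim\frac{\sigma^2\log n}{B}.\]
\end{thm}
The first statement follows from~(\ref{eq:union}) and Theorem~\ref{thm:burst}(b) with $r=\lambda$. For the second we show that the tail of a content is decided by the preceding $O(\log n)$ servers, which can be replaced by Brownian ones.

\subsection{Proof}
Fix a small $\eta>0$ and let $\eps=(1\pm4\eta)\sigma^2/b$, so that $\eps\to0$ and $\eps=n^{-o(1)}$. In \emph{scaled units}, time is measured in multiples of $\sigma^2/\eps^2$ and fluid in multiples of $\sigma^2/\eps$. The scaled buffer size is $(1\pm4\eta)\log n$. Let $M=\lceil K\log n\rceil$ with $K=K(\eta)$ large. Call an event \emph{likely} if it has probability $1-O(n^{-2})$.

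Take $M+1$ consecutive rows and let $k\in\{M,M+1\}$. By Lemma~\ref{lem:BM} with $V=C\eps^{-2}$, it is likely that the scaled version of $t\mapsto\kappa t-G_k(-t,0)$ is within $CM\eps^{0.1}=o(\log n)$ of $\Gamma_k$ on $[0,CM]$. It is also likely that
\begin{equation}\label{eq:shape}
|\Gamma_k(u)-2\sqrt{Mu}|\leq\eta^4(M+u)\quad\text{for all }u\geq0 .
\end{equation}
For integer $u$ this is Gaussian concentration. For other $u$ use $\Gamma_k(u')\geq\Gamma_k(u)+\beta_1(-u',-u)$, which holds for $u'\geq u$. We will locate maximizers using~(\ref{eq:shape}) and
\begin{equation}\label{eq:square}
2\sqrt{Mu}-vu=M/v-v\big(\sqrt u-\sqrt M/v\big)^2 .
\end{equation}

\emph{The Brownian line.} Put $I=\Gamma_{M+1}-\Gamma_M$. This function is non-decreasing. Indeed, for $u<u'$ a path from $-u'$ through $M$ rows meets any path from $-u$ through $M+1$ rows, and their ends can be exchanged. If $u_k$ maximizes $\psi+\Gamma_k$ for some function $\psi$, then
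\begin{equation}\label{eq:sandwich}
I(u_M)\leq\max(\psi+\Gamma_{M+1})-\max(\psi+\Gamma_M)\leq I(u_{M+1}).
\end{equation}
Let $\psi$ be an independent standard Brownian motion with drift $-v$. The middle term is then the content of queue $M+1$ in a stationary Brownian line. By the Brownian Burke theorem~\cite{HW,OY} it is exponential with rate $v$. For $v=1\pm\eta$ it is likely that $u_k=M/v^2+O(\eta^2M)$. Consequently, for $y>0$,
\begin{align}
\p\big(I((1+\eta)M)>y\big)&\leq e^{-(1-\eta)y}+O(n^{-2}),\label{eq:Iup}\\
\p\big(I((1-\eta)M)>y\big)&\geq e^{-(1+\eta)y}-O(n^{-2}).\label{eq:Ilow}
\end{align}

Now feed the fluid rows with an input $A$, and let $\psi$ be the scaled version of $t\mapsto A(-t,0)-\kappa t$. By~(\ref{eq:var}), the scaled lossless content of row $M+1$ obeys the bounds in~(\ref{eq:sandwich}) up to $o(\log n)$. Here $u_k$ is the scaled duration of an optimal fluid path, provided these durations are at most $CM$.

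\emph{Lower bound on $\rho_n$.} Take the plus sign and the lossless line at rate $\kappa-\eps$. Let $j>M$ and $A=\bar D_{j-M-1}$. Apply Theorem~\ref{thm:burst}(a) with $x=3\log n$ to intervals of scaled length between $\eta M$ and $CM$. For these, $z\leq C/(\eta K)$. Together with Lemma~\ref{lem:loc} and a union bound over $n^{o(1)}$ intervals, this makes it likely that $u_M,u_{M+1}\leq CM$ and
\[\psi(u)-\psi(M)\leq-(1-\eta^4)(u-M),\qquad(1+\eta)M\leq u\leq CM .\]
Then $u_{M+1}\leq(1+\eta)M$, by~(\ref{eq:shape}) and~(\ref{eq:square}) with $v=1$. So~(\ref{eq:Iup}) with $y=(1+3\eta)\log n$ gives $\p(\bar W_j(0)\geq B)=O(n^{-1-\eta})$. For $j\leq M$ this probability is at most $n^{-c}$ by Theorem~\ref{thm:burst}(b). Hence~(\ref{eq:union}) gives $\rho_n\geq\kappa-\eps-o(\eps)$.

\emph{Upper bound on $\rho_n$.} Take the minus sign and suppose that $\rho_n\geq\kappa-\eps$. Let $i\leq n-M-1$, $A=D_i$, $t_0=\sigma^2M/\eps^2$ and $a=\kappa-(1+\eta^4)\eps$. Let $F$ be the event that $A(-t_0,-t_0+t)\geq at$ for all $t\geq0$. The maximal ergodic theorem gives $\e[A'(-t_0)-a;F^c]\leq0$. Since $A'\leq1$, we get $\p(F)\geq\rho_i-a\geq\eta^4\eps$.

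Feed $A$ into the next $M+1$ servers, with infinite buffers that are empty at time $-t_0$. The maximizers now range over $[0,M]$. On $F$ we have $\psi(u)-\psi(M)\leq(1+\eta^4)(M-u)$, so it is conditionally likely that $u_M\geq(1-\eta)M$. The event $F$ is independent of these servers. By~(\ref{eq:Ilow}) with $y=(1-2\eta)\log n$, the last content $\bar W$ at time $0$ is at least $B+1$ with probability at least $\eta^4\eps n^{-1+\eta}$.

Next let these buffers have size $B$, still empty at $-t_0$, and count all flows from that time. Since $D_l(t)=\min_s\{D_{l-1}(s)-U_l(s)+S_l(s,t)\}$, induction gives $\bar D_l-\sum_{l'\leq l}U_{l'}\leq D_l\leq\bar D_l$. At time $0$ we thus have
\[B+U_{M+1}\geq D_M-D_{M+1}\geq\bar W-\sum_{l\leq M}U_l .\]
So the total overflow is at least $\bar W-B$, and the stationary buffers lose at least as much. By~(\ref{eq:loss}),
\[\rho_i-\rho_{i+M+1}\geq\eta^4\eps n^{-1+\eta}/t_0=n^{-1+\eta-o(1)}.\]
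Summing over $\lfloor n/(M+1)\rfloor$ disjoint groups contradicts $\rho_0\leq1$ for large $n$. As $\eta$ is arbitrary, Theorem~\ref{thm:large} is proved.\qed

\section{Small buffers}\label{sec:small}
\subsection{The main result}
\begin{thm}\label{thm:small}
For every $\theta\in(0,1)$ there is $b_\theta>0$ such that, for all $n\geq2$ and $B\geq1$ with $b=B/\log n\leq b_\theta$,
\[\tfrac12\,b^{2+\theta}\leq\rho_n(B)\leq Cb^2\log^{56}(1/b).\]
\end{thm}
Here is an informal explanation of the exponent. A thin flow of rate $r$ travels in lumps of some size $m$, spaced $m/r$ apart. At each server a lump is split with probability of order $m$, and merges with a neighbour with probability of order $r/m$. These balance when $m\approx\sqrt r$. An overflow needs $B/\sqrt r$ lumps to gather, which should have probability about $e^{-cB/\sqrt r}$. The flow thins out until this is about $1/n$.

\subsection{The reach of cheap paths}
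Let $T_M(y)=\sup\{u:G_M(0,u)\leq y\}$ be the \emph{reach} with budget $y$. Then $\xi=T_1(0)$ is the residual off time of a server. We put
\[d=\e\xi,\qquad\phi_M(y)=M^{2/3}y^{1/3}.\]
For a large parameter $N$ let $\Lambda=\log^2N$. Let $\tau_M(y)$ be the mean reach when no stay may exceed $\Lambda$.

\begin{lem}\label{lem:reach}
For $N$ large enough, $x\geq1$, $M\leq Nx$ and $y\geq0$:
\begin{itemize}
\item[(a)] $\p\big(|T_M(y)-\tau_M(y)|>C\Lambda\sqrt{M(x+y)}+C(x+y)\big)\leq4e^{-x}$;
\item[(b)] $dM-x\leq\tau_M(y)\leq dM+\Lambda^2\big(\phi_M(y)+\sqrt{Mx}\big)$;
\item[(c)] $\tau_M(y)\geq dM-x+c\phi_M(y)$ if $M^{-1/2}\leq y\leq M$.
\end{itemize}
\end{lem}
\begin{proof}
Consider paths from $0$ whose stays are at most $\Lambda$, subject to one of two rules: (I) the total cost is at most $y$; (II) each stay costs at most $m$. Let $F$ be the farthest endpoint. Under either rule, entering a row later is never worse. We claim that
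\begin{equation}\label{eq:azuma}
\p\big(\pm(F-\e F)>\Lambda\sqrt{Mt}\big)\leq e^{-t}.
\end{equation}
Under (II), $F$ is a sum of independent variables in $[0,\Lambda]$. Under (I), let $F_i(y')$ be the farthest point after $i$ rows with budget $y'\leq y$, so that $F_{i-1}\leq F_i\leq F_{i-1}+\Lambda$. The conditional mean of $F$ given the first $i$ rows is a monotone functional of $F_i$, and by stationarity it commutes with adding constants. So the Doob martingale has increments of range at most $\Lambda$. In both cases~(\ref{eq:azuma}) follows from the Azuma--Hoeffding inequality.

\emph{Exceptional rows.} Replace $j$ given rows by forced free advances of lengths $z_1,\ldots,z_j\in\{1,2,\ldots\}$, with sum $z$. By shifting the later rows we see that the farthest endpoint is stochastically at most $z+F$. Give this choice the weight $N^{-j}e^{-z}$. All weights sum to at most $(1+1/N)^M\leq e^x$. So for $x'\geq x$ the following holds with probability at least $1-e^{-x'}$. Every path that obeys the rule outside some $j$ rows, in which its stays rounded up sum to $z$, ends no later than
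\begin{equation}\label{eq:except}
\e F+z+\Lambda\sqrt{M(2x'+j\log N+z)}.
\end{equation}

(a) The lower deviation is covered by~(\ref{eq:azuma}). For the upper one we use~(\ref{eq:except}) with rule (I). It suffices to show that, with probability $1-e^{-x}$, every path of cost at most $y$ spends a total time at most $C(x+y)$ in stays longer than $\Lambda$.

Round these stays inwards to integer intervals $I_a$, of lengths at least $\Lambda-2$. Let $v_a$ be the distance from $I_a$ to the previous such interval, or to $0$ for the first. Then $\sum v_a\leq(\Lambda+2)M\leq N^2x$. By Lemma~\ref{lem:conc}, the cost $S(I)$ of an interval satisfies $\e e^{-S(I)}\leq Ce^{-2c_2|I|}$ for some $c_2>0$. Sum
\[\exp\sum_a\big(c_2|I_a|-S(I_a)-v_a/N^2\big)\]
over all choices of rows, lengths and distances. The mean of the sum is at most $(1+CN^2e^{-c_2\Lambda})^M\leq e^x$. With probability $1-e^{-x}$ every term is therefore at most $e^{2x}$, and then $c_2\sum|I_a|\leq y+3x$.

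(b) The path that stays in each row while it is off, for at most $\Lambda$, has mean length $M\e(\xi\wedge\Lambda)\geq dM-x$. For the upper bound we may assume $0<y\leq M$. Put $m=(y/M)^{1/3}$. We have $\e T_1(m)\leq d+Cm$, because spending $m$ takes on-time at most $Cm$, during which the mean number of new off periods is at most $Cm$. A path obeying (I) violates (II) in $j\leq y/m\leq\phi_M(y)$ rows, and $z\leq2\Lambda j$. Integrating the tail bound~(\ref{eq:except}) for rule (II) gives
\[\tau_M(y)\leq M(d+Cm)+2\Lambda\phi_M(y)+C\Lambda\sqrt{M(x+\Lambda y/m)}.\]
It remains to note that $Mm=\sqrt{My/m}=\phi_M(y)$.

(c) Consider $k$ rows and $m=k^{-1/2}$. Let $\gamma_i$ be the free path used in (b). We construct points $\gamma_i+Y_i$ that can be reached with budget $m$, where $Y_0=0$ and $Y_i\in\{0\}\cup[1,\infty)$.

Suppose that $Y_{i-1}=0$. Put $Y_i=2$ if row $i$ is on at $\gamma_{i-1}$ and off throughout $[\gamma_{i-1}+m,\gamma_{i-1}+2]$. This has probability at least $cm$. Otherwise put $Y_i=0$.

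Suppose that $Y_{i-1}\geq1$. Move both points by the free rule, and reset the gap to $0$ if it falls below $1$. Before the reset, the increment of the gap has mean $0$ and bounded fourth moment. It is at least $1$ with probability at least $c$, since the row may be on at the rear point and off for a unit of time after the front point.

The process $V_i=(Y_i-1)^+$ is not affected by resets. It is a submartingale, with drift at least $cm$ when $Y=0$. The drift of $V^2$ lies in $[0,C]$, and is at least $c$ when $Y\geq1$. The drift of $V^4$ is at most $C(1+V^2)$, so $\e V_k^4\leq Ck^2$. If $\sum_{i<k}\p(Y_i=0)\geq k/2$, then $\e V_k\geq c\sqrt k$. Otherwise $\e V_k^2\geq ck$, and H\"older's inequality gives the same conclusion.

Now take $k=\lceil(M/y)^{2/3}\rceil\leq M$. Concatenate $\lfloor M/k\rfloor$ such constructions and cross the remaining rows by the free rule. The cost is at most $Mk^{-3/2}\leq y$, and the mean gain is at least $cM/\sqrt k\geq c'\phi_M(y)$.
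\end{proof}

\subsection{Proof of the lower bound}
Constants may now depend on $\theta$, and $b$ is small. Consider the lossless line at rate $r=b^{2+\theta}$, so that $\eps\geq\kappa/2$. Put
\[
x=2\log n=2B/b,\qquad\zeta=b^{\theta/8},\qquad q=\lceil b^{-\theta/24}\rceil,\qquad h_i=\frac{q^ix}{\zeta^2\sqrt r}.
\]
Call an event \emph{negligible} if its probability is at most $x^Ce^{-x}$, uniformly in the position $j$. By Theorem~\ref{thm:burst}(a) there is $k=k(\theta)$ such that $\{\bar D_j(0,h_k)>2rh_k\}$ is negligible. Let $N$ be a fixed power of $1/b$ with $2h_k/\sqrt r\leq Nx$, and put $a_i=2r\Lambda^{13(k-i)}$. We prove by downward induction on $i$ that
\begin{equation}\label{eq:ind}
\{\bar D_j(0,h_i)>a_ih_i\}\ \text{ is negligible for }\ 0\leq i\leq k .
\end{equation}
This suffices. Indeed, $a_0h_0=4\Lambda^{13k}b^{\theta/4}B<B/2$. By Lemma~\ref{lem:loc} with $M=1$ and $R=2h_0$, we have $\bar W_{j+1}(0)\leq\bar D_j(-2h_0,0)<B$ outside a negligible event. Then~(\ref{eq:union}) gives $\rho_n\geq r-x^C/n\geq r/2$.

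Assume~(\ref{eq:ind}) for $i+1$. The source has peak rate at most $Cr$, so we may take $j\geq1$. Write $h=h_i$, $a=a_{i+1}$ and
\[M=\big\lceil h/\sqrt{a\Lambda^3}\big\rceil,\qquad m=h/M,\qquad w=m^2h .\]
Then
\[\tfrac14a\Lambda^3\leq m^2\leq a\Lambda^3,\qquad\phi_M(w)=h,\qquad m\leq\zeta^2,\qquad x\leq\zeta^2mh,\qquad qM\leq Nx .\]
Let $M'=j\wedge qM$ and $A=\bar D_{j-M'}$. If $M'=qM$, split the last $M'$ rows into $q$ blocks of $M$. Put $R=CqM$ and $\omega=C\Lambda\zeta qh$ with $C$ large, and note that $q\omega\leq h/4$. Outside a negligible event the following statements hold.
\begin{itemize}
\item An optimal path for $\bar D_j(0)$ through the $M'$ rows starts at some $s\in[-R,0]$. This is Lemma~\ref{lem:loc}.
\item $A(t,t')\leq a(t'-t+2qh)$ for $-R\leq t\leq t'\leq0$. This follows from the induction hypothesis.
\item For all $M'$ rows together, and for each block, the reach from any point of $[-R,R]$ with any budget $y\in(w/q)\mathbb Z\cap[0,2R]$ is within $\omega\max(1,y/(qw))$ of the corresponding $\tau(y)$. This follows from Lemma~\ref{lem:reach}(a) at integer starting points, and monotonicity.
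\end{itemize}
Budgets are rounded up to the grid $(w/q)\mathbb Z$ below.

\emph{The optimal path is cheap.} Let $y\leq R$ be its cost and $t=\max(1,y/(qw))$. Since $\phi_{qM}(qw)=qh$, Lemma~\ref{lem:reach}(b) gives $-s\leq dM'+C\Lambda^2tqh$. It also shows that a free path leads from $s'=-(dM'-qh)^+$ to $0$. By optimality,
\[y\leq A(s')-A(s)\leq Ca\Lambda^2tqh\leq Ctqw/\Lambda .\]
Hence $t=1$ and $y\leq qw/2$.

\emph{Extending the path.} If $M'<qM$, then $A$ is the source. Starting from $s+2h$ with the rounded budget $y$, we reach time $h$. So $\bar D_j(0,h)\leq Crh+w\leq a_ih$.

If $M'=qM$, the path costs at most $w/2$ in some block. Give that block the budget $w'=\lceil\Lambda^9\rceil w\leq qw$, and give every other block its old cost, rounded up. We have $M^{-1/2}\leq w'\leq M$, so Lemma~\ref{lem:reach}(b,c) gives
\[\tau_M(w')-\tau_M(w)\geq c\Lambda^3h-x-2\Lambda^2h\geq2h .\]
Start from $s$ and go as far as possible in each block, stopping at time $h$. Compared with the old path we gain at least $2h-2q\omega\geq h$, so time $h$ is reached. Therefore $\bar D_j(0,h)\leq w+w'\leq\Lambda^{13}ah=a_ih$. This proves~(\ref{eq:ind}).\qed

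\subsection{Proof of the upper bound}
We now make the servers gather the fluid of a long interval into a short one. Put
\[N=b^{-4},\quad r=b^2\Lambda^{28},\quad y=2B,\quad M=\lceil yr^{-3/2}\rceil,\quad\Delta=\Lambda^{13}y,\quad H=2y/r .\]

\begin{lem}\label{lem:gather}
For small $b$, the following event for $M$ rows has probability at least $\exp(-C\Lambda^8y/\sqrt r)$. There is a path $\gamma$ of cost $0$ from some $\gamma_0\geq-CM$ to $0$, such that every path ending at $\Delta$ with cost at most $y$ starts after $\gamma_0+H$.
\end{lem}
\begin{proof}
Reverse both time and the order of the rows. The reversed chain satisfies our assumptions. Now let $\gamma_0=0$ and $\gamma_j=\gamma_{j-1}+\xi_j$, where $\xi_j$ is the residual off time of row $j$ at $\gamma_{j-1}$. We need $\gamma_M\leq CM$, and we need all paths from $-\Delta$ of cost at most $y$ to end before $\gamma_M-H$. Write $\phi_j=\phi_j(y)$.

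Put $\chi_j=\xi_j\wedge1-\e[\xi_j\wedge1\mid J_j(\gamma_{j-1})]$, and note that $v=\e\chi_j\xi_j>0$. Define a law $\mathbb Q$ by the density
\[\prod_{j\leq M}(1+\vartheta_j\chi_j),\qquad\vartheta_j=\tfrac12\wedge\Lambda^4(y/j)^{1/3}.\]
Under $\mathbb Q$ the $\xi_j$ are independent, with means $d+v\vartheta_j$ and bounded variances. Also $\sum_{i\leq j}\vartheta_i\geq j\vartheta_j\geq\Lambda^4\phi_j-4\Lambda^{12}y$. Apply Kolmogorov's inequality on dyadic ranges of $j$. With $\mathbb Q$-probability tending to $1$ as $b\to0$, we get $\gamma_M\leq CM$ and
\[\gamma_{j-1}\geq dj+\tfrac v2\Lambda^4\phi_j-C\Lambda^{12}y\qquad\text{for all }j\leq M .\]

The tilt does not change the conditional law of row $j$ on $(-\infty,\gamma_{j-1}]$ given the earlier rows. So if we resample each row after $\gamma_{j-1}$ with the original transition rates, we obtain independent stationary rows. Apply Lemma~\ref{lem:reach}(a,b) to them with $x=\Lambda y$, using $M\leq Ny$ and $\sqrt{jy}\leq\phi_j+y$. Except with probability $4Me^{-\Lambda y}\to0$, their reaches satisfy $T_j(y)\leq dj+\Lambda^3(\phi_j+y)$ for all $j\leq M$.

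On these events, every path from $-\Delta$ through the first $j$ resampled rows with cost at most $y$ has $t_j<\gamma_{j-1}-2\phi_j$. The same is then true in the actual rows. Indeed, a path that passed some $\gamma_{j-1}$ in row $j$ could be stopped at the first such point, and would be a path of the same cost in the resampled rows. Since $2\phi_M\geq H$, our event $F$ has $\mathbb Q(F)\geq1/2$. Finally, by Cauchy--Schwarz,
\[\mathbb Q(F)^2\leq\p(F)\prod_j(1+\vartheta_j^2)\leq\p(F)\exp\big(3\Lambda^8y^{2/3}M^{1/3}\big).\qedhere\]
\end{proof}

Suppose that $\rho_n\geq r$. Take $M+1$ consecutive buffers among the first $n$, renumber them $1,\ldots,M+1$, and let $D_0$ denote their input. Its rate is at least $r$ and $D_0(0,H)\leq H$, so $\p(D_0(0,H)\geq y)\geq r/2$. Require the event of Lemma~\ref{lem:gather}, that $D_0(\gamma_0,\gamma_0+H)\geq y$, and that server $M+1$ is off throughout $[0,\Delta]$. By independence and stationarity, this has probability at least
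\[r\exp(-C\Lambda^{13}B/\sqrt r)=r\exp(-C\log n/\Lambda).\]

On this event put $t_M=\Delta$. Let $t_{j-1}$ be the last time in $[\gamma_{j-1},t_j]$ at which buffer $j$ is empty, or $\gamma_{j-1}$ if there is no such time. Server $j$ is off on $[\gamma_{j-1},\gamma_j]$ and works at full rate on $(t_{j-1},t_j]$. All fluid that enters buffer $j$ during $[\gamma_{j-1},t_{j-1}]$ has left or been lost by time $t_{j-1}$. Hence
\[D_j(\gamma_j,t_j)\geq D_{j-1}(\gamma_{j-1},t_{j-1})+S_j(t_{j-1},t_j)-U_j(\gamma_0,\Delta).\]
Either the path $(t_j)$ costs more than $y$, or $t_0\geq\gamma_0+H$. In both cases summation gives
\[D_M(0,\Delta)+\sum_{j\leq M}U_j(\gamma_0,\Delta)\geq y=2B .\]
Buffer $M+1$ loses at least $D_M(0,\Delta)-B$. So the group loses at least $B$ within a time interval of length $CM+\Delta\leq(\log n)^C$. By~(\ref{eq:loss}), each group lowers the throughput by at least $n^{-1/2}$ when $b$ is small. There are at least $n/(\log n)^C$ disjoint groups, which contradicts $\rho_0\leq1$. Thus $\rho_n<r$, and Theorem~\ref{thm:small} is proved.\qed

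\subsection{Special cases}
Consider on-off servers with peak rate $1$, failure rate $f$ and repair rate $p$. Then $\kappa=p/(p+f)$ and $\sigma^2=2pf/(p+f)^3$. With fixed buffers $B\geq1$ the throughput is $(\log n)^{-2+o(1)}$. In the second regime of Theorem~\ref{thm:large} it is
\[\frac p{p+f}-(1+o(1))\,\frac{2pf}{(p+f)^3}\,\frac{\log n}B .\]

Servers that never stop are covered as well. Suppose that $\mu$ is not constant, $\mu_0=\min\mu>0$, $\nu\geq\mu_0$ and $\lambda>\mu_0$. Subtracting $\mu_0t$ from all $S_j$ and $D_j$ leaves~(\ref{eq:model}) unchanged. So Theorem~\ref{thm:large} holds as stated, and Theorem~\ref{thm:small} holds for $\rho_n-\mu_0$.

\end{document}
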